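\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ISR}{\textsc{ISR}}
\newcommand{\SR}{\textsc{SR}}
\newcommand{\Pone}{\mathcal{P}_1}
\newcommand{\Ptwo}{\mathcal{P}_2}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Up}{\textsc{Up}}
\newcommand{\Down}{\textsc{Down}}

\title{Simplifying the XP-Algorithm for Incremental Stable Roommates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stable matching may lose its stability when a few agents revise their
preferences. \textsc{Incremental Stable Roommates} asks for a new stable
matching that differs from the old one as little as possible. Boehmer, Heeger,
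and Niedermeier [MFCS~'22] proved that, for $2n$ agents and $d$ swaps in the
preferences, this problem is solvable in $\Oh(2^{4d}\cdot n^{5d+3})$ time. We
give a short proof of their theorem from first principles. Our algorithm keeps
one pointer in each preference list and moves the pointers by two rules. Its
analysis consists of one counting identity and one invariant. It runs in
$\Oh((2n)^{3t+3})$ time, where $t\le d$ is the number of agents whose
preferences changed. More generally, it finds a stable matching closest to any
given matching whose blocking pairs are covered by $t$ agents.
\end{abstract}

\section{Introduction}

A solution that is already in use is usually expensive to replace. When the
input changes, one would therefore like to repair the solution and keep as much
of it as possible. Suppose, for example, that students have been paired up to
share rooms, and that no two of them would rather live with each other than with
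their current roommates. If a few students then change their minds, the housing
office has to restore this property, preferably without making many people move.

Bredereck et al.~\cite{BCKLN20} formalized this task as \textsc{Incremental
Stable Roommates} (\ISR). The input contains an old preference profile $\Pone$,
a matching $M_1$ that is stable in it, and a new profile $\Ptwo$. The goal is a
matching that is stable in $\Ptwo$ and has a small symmetric difference with
$M_1$. In this paper, we revisit the main algorithmic result of Boehmer, Heeger,
and Niedermeier~\cite[Theorem~2]{BHN22}: \ISR{} is polynomial-time solvable
whenever the swap distance $d=|\Pone\oplus\Ptwo|$ between the two profiles is
constant.

\subparagraph{Related Work.}
\ISR{} is NP-hard~\cite{BCKLN20,CM16}, whereas its bipartite special case is
polynomial-time solvable~\cite{BCKLN20}. Boehmer et al.~\cite{BHN22} showed that
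\ISR{} parameterized by $d$ is in XP and W[1]-hard, so the degree of the
polynomial presumably has to grow with $d$. Their XP-algorithm is the work
closest to ours, and we know of no other proof of membership in XP. It first
makes both matchings perfect and computes all pairs that occur in some stable
matching. After an initial guess, it updates a matching together with a best and
a worst possible partner for each agent. The analysis in the full version takes
fourteen lemmas.

Several papers solve neighboring problems. Boehmer and Heeger~\cite{BH23} use
rotations to adapt a stable roommates matching to forced and forbidden pairs,
with the preferences staying fixed. Cheng and Rosenbaum~\cite{CR26} compute
minimum-cost stable matchings for roommates instances whose rotation structure is
close to that of a bipartite instance. For bipartite instances, Gangam et
al.~\cite{GMRV26} search for a matching that is stable both before and after a
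change.

Our two rules are versions of the acceptance and rejection steps of Gale and
Shapley~\cite{GS62}, which also drive the first phase of Irving's roommates
algorithm~\cite{Irv85}. They can be read as unit propagation on rank thresholds,
in the spirit of Feder's 2-SAT description of stable matchings~\cite{Fed92}. In
two-sided markets, Blum, Roth, and Rothblum~\cite{BRR97} restart deferred
acceptance from a disrupted matching, and Garg and Hu~\cite{GH20} restart it from
an arbitrary vector of positions in the men's lists.

\subparagraph{Our Contributions.}
We reprove the XP result with a better running time and under a weaker
hypothesis (see Table~\ref{tab:overview}). The proof has three short lemmas and
relies on no earlier result. We do not revisit the hardness results
of~\cite{BHN22}.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
 & Boehmer et al.~\cite{BHN22} & This paper\\
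\midrule
Running time & $\Oh(2^{4d}\cdot n^{5d+3})$ & $\Oh(2^{3t}\cdot n^{3t+3})$ with $t\le d$\\
State per agent & partner, best case, worst case & one pointer\\
Preprocessing & perfect matchings, stable pairs & none\\
Results used & \cite{Fed94,GI89,Irv85} & none\\
\bottomrule
\end{tabular}
\caption{The two algorithms for \ISR{} with $2n$ agents, $d$ swaps, and $t$
agents whose preferences changed.}
\label{tab:overview}
\end{table}

From Boehmer et al.\ we take the plan of guessing and then propagating, as well
as the objects to be guessed: the new partners of the agents with changed
preferences, and two exceptional sets $F$ and $H$. The simplification has two
sources.

\begin{description}
\item[Pointers.] We do not maintain a matching, and we let pointers visit pairs
that lie in no stable matching. The only thing to verify is that each step moves
a pointer toward a fixed optimal solution. Stability at termination is then
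immediate from the rules.
\item[Counting.] We count the agents who gain and the agents who lose. This is
the classical argument for comparing two stable matchings (see~\cite{GI89}),
applied here when only one of them is stable. The count bounds the size of the
guess, and it also shows that the pointers end up forming a matching. Unmatched
agents need no separate treatment.
\end{description}

\section{Preliminaries}

An instance of \textsc{Stable Roommates} (\SR) has a set $A$ of $\nu=2n\ge2$
agents. Every agent $a$ has a \emph{list}, which is a strict order $\succ_a$ of
the agents it accepts, with better agents higher up. Acceptance is mutual, and
lists may be incomplete. We write $b\succeq_a c$ if $b\succ_a c$ or $b=c$. The
lists of all agents form a \emph{preference profile}.

A \emph{matching} $M$ is a set of disjoint pairs of agents who accept each other,
and $M(a)$ is the partner of $a$. We append every agent to the bottom of its own
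list and put $M(a):=a$ if $a$ is unmatched. Matchings thus correspond to the maps
$M\colon A\to A$ for which $M(a)$ is on the list of $a$ and $M(M(a))=a$ for all
$a$. The size $|M|$ and set operations on matchings always refer to the pairs of
two distinct agents.

A pair $\{a,b\}$ \emph{blocks} $M$ if $b\succ_a M(a)$ and $a\succ_b M(b)$. A
matching without a blocking pair is \emph{stable}. For a stable matching $N$, the
definition gives
\begin{equation}\label{eq:stable}
 b\succeq_a N(a)\quad\Longrightarrow\quad N(b)\succeq_b a,
\end{equation}
since either $b=N(a)$, or $b\succ_a N(a)$ and $\{a,b\}$ must not block $N$.

The \emph{swap distance} of two lists over the same agents is the number of pairs
they order differently. It is infinite for lists over different sets of agents.
Summing it over all agents gives the distance $|\Pone\oplus\Ptwo|$ of two
profiles.

\begin{center}
\begin{minipage}{0.9\linewidth}
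\textsc{Incremental Stable Roommates} (\ISR)\\
\textbf{Input:} Profiles $\Pone$ and $\Ptwo$ on the same agents, a matching $M_1$
that is stable in~$\Pone$, and an integer $k$.\\
\textbf{Question:} Does $\Ptwo$ admit a stable matching $M_2$ with
$|M_1\triangle M_2|\le k$?
\end{minipage}
\end{center}

\subparagraph{Parameterized Complexity.}
An \emph{XP-algorithm} for a parameter $d$ solves an instance $\mathcal I$ in
$|\mathcal I|^{f(d)}$ time for a computable function $f$. W[1]-hardness is the
standard evidence against a running time of the form
$f(d)\cdot|\mathcal I|^{\Oh(1)}$.

\section{Incremental Stable Roommates Parameterized by $|\Pone\oplus\Ptwo|$}

Our goal is the following theorem.

\begin{theorem}[Boehmer, Heeger, and Niedermeier~\cite{BHN22}]\label{thm:isr}
\ISR{} with $2n$ agents and $d=|\Pone\oplus\Ptwo|$ is solvable in
$\Oh(2^{4d}\cdot n^{5d+3})$ time.
\end{theorem}

The old profile matters only because it tells us where $M_1$ can be blocked. We
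therefore prove a stronger statement that involves a single profile.

\begin{theorem}\label{thm:general}
Given an \SR{} instance with $\nu$ agents, a matching $M_1$, and a set $C$ of $t$
agents that meets every pair blocking $M_1$, one can in $\Oh(\nu^{3t+3})$ time
find a stable matching $M_2$ minimizing $|M_1\triangle M_2|$ or report that no
stable matching exists.
\end{theorem}

Section~\ref{sec:high} explains the idea, and Section~\ref{sec:formal} contains
the algorithm and the proofs. Until we return to Theorem~\ref{thm:isr} at the
very end, we work in the setting of Theorem~\ref{thm:general}.

\subsection{High-Level Description}\label{sec:high}

Let $N$ be the stable matching we are looking for. Call an agent a \emph{winner}
if it prefers $N$ to $M_1$, and a \emph{loser} if it prefers $M_1$ to $N$. If
$M_1$ were stable, too, then every pair of $M_1\triangle N$ would join a winner
and a loser. The agents that change partners would form a two-sided market,
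although we would not know its sides.

\subparagraph{Initialization Phase.}
When $t$ agents cover the blocking pairs of $M_1$, only $\Oh(t)$ agents violate
this two-sided pattern. We guess these exceptions and the partners in $N$ of the
agents in $C$. Each agent receives a pointer into its list. The pointer starts at
its partner in $M_1$ unless the guess tells us more.

\subparagraph{Propagation Phase.}
We then run deferred acceptance and discover the two sides along the way. An
agent whose pointer has dropped below its old partner must be a loser. It
proposes to everybody down to its pointer, as do the agents in $C$. Receiving a
better proposal raises a pointer, and being rejected lowers it. No pointer ever
passes the partner in $N$. The process may stop before it reaches $N$, but it
then stops at a stable matching that is at least as close to $M_1$.

\subsection{Formal Description and Proof of Correctness}\label{sec:formal}

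\subsubsection*{Formal Description of the Algorithm}

The algorithm stores for each agent $a$ an entry $p(a)$ of the list of $a$,
called its \emph{pointer}. Agent~$a$ is \emph{active} if $a\in C$ or
$M_1(a)\succ_a p(a)$. A \emph{move} applies one of the following rules to two
distinct agents $a$ and $b$ who accept each other.

\begin{description}
\item[\Up.] If $a$ is active, $b\succeq_a p(a)$, and $a\succ_b p(b)$, then move
$p(b)$ up by one position.
\item[\Down.] If $M_1(a)\succeq_a p(a)=b$ and $p(b)\succ_b a$, then move $p(a)$
down by one position.
\end{description}

Algorithm~\ref{alg:main} applies these rules, in any order, to every guess. A
guess is skipped if its initialization would place a pointer outside its list.

\begin{algorithm}[t]
\caption{Finding a stable matching closest to $M_1$}\label{alg:main}
\begin{algorithmic}[1]
\For{each map $g\colon C\to A$, set $Y\subseteq A$ with $|Y|\le 2t$, and
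     permutation $\sigma$ of $Y$}
  \State Set $p:=M_1$. \Comment{initialization}
  \For{$y\in Y$}
    \State \textbf{if} $\sigma(y)=M_1(y)$ \textbf{then} move $p(y)$ up by one
           position \textbf{else} set $p(y):=\sigma(y)$.
  \EndFor
  \For{$c\in C$}
    \State Set $p(c):=g(c)$ and $p(g(c)):=c$.
  \EndFor
  \While{a rule applies and fewer than $\nu^2$ moves were made}
    \Comment{propagation}
    \State Make a move.
  \EndWhile
  \State Record $p$ if it is a stable matching.
\EndFor
\State Return a recorded matching closest to $M_1$, or report that there is none.
\end{algorithmic}
\end{algorithm}

\subsubsection*{Bounding the Size of the Guess}

For the analysis, fix an arbitrary stable matching $N$. Its winners and losers
are
\[
 W:=\{a\in A\mid N(a)\succ_a M_1(a)\}
 \qquad\text{and}\qquad
 L:=\{a\in A\mid M_1(a)\succ_a N(a)\}.
\]
The exceptions to the two-sided pattern are
\[
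 F:=\{a\in W\mid M_1(a)\in W\},\quad
 H:=\{a\in L\mid N(a)\in L\},\quad
 B:=\{a\in W\mid N(a)\in W\}.
\]
By our convention, $F$ includes the winners unmatched in $M_1$, and $H$ includes
the losers unmatched in $N$. We say that a map \emph{pairs} two disjoint sets if
it restricts to mutually inverse bijections between them.

\begin{lemma}\label{lem:count}
The matching $M_1$ pairs $L$ with $W\setminus F$, and $N$ pairs $L\setminus H$
with $W\setminus B$. Moreover, $B\subseteq C\cup N(C)$ and
$|F|+|H|=|B|\le 2t$.
\end{lemma}

\begin{proof}
The set $W\cup L$ consists of the agents on which $M_1$ and $N$ disagree, so both
matchings map it to itself. For $a\in L$ and $b=M_1(a)$,
implication~\eqref{eq:stable} gives $N(b)\succeq_b a=M_1(b)$. Hence $b\notin L$,
and so $b\in W$. The first sentence of the lemma now follows from the definitions
of $F$, $H$, and $B$. It yields
\[
 |L|=|W|-|F|\qquad\text{and}\qquad |L|-|H|=|W|-|B|,
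\]
and therefore $|F|+|H|=|B|$. Finally, for $a\in B$ the pair $\{a,N(a)\}$ blocks
$M_1$ and thus meets $C$.
\end{proof}

The \emph{guess for $N$} is the following: $g$ is the restriction of $N$ to $C$,
the set $Y$ is $F\cup H$, and $\sigma$ equals $M_1$ on $F$ and $N$ on $H$. As $F$
and $H$ are disjoint, $M_1(F)=F$, and $N(H)=H$, the map $\sigma$ is a permutation
of $Y$. By Lemma~\ref{lem:count}, the algorithm tries this guess. Put
\[
 X:=C\cup N(C)\cup H,
\]
and note that $B\subseteq X$. An agent $y\in Y$ satisfies $\sigma(y)=M_1(y)$
exactly if $y\in F$. Thus, the initialization sets $p(a)=N(a)$ for $a\in X$,
places $p(a)$ directly above $M_1(a)$ for $a\in F\setminus X$ (this position
exists because $F\subseteq W$), and leaves $p(a)=M_1(a)$ for all other agents.

\subsubsection*{Propagation of the Pointers}

We first show that each pointer stays between the old and the new partner.

\begin{lemma}\label{lem:invariant}
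For the guess for $N$, fewer than $\nu^2$ moves are made, and the following holds
throughout the propagation.
\begin{enumerate}[label=\textup{(I\arabic*)},leftmargin=*]
\item\label{inv:W} If $a\in W$, then $N(a)\succeq_a p(a)\succeq_a M_1(a)$. If
      $a\in F$, then also $p(a)\neq M_1(a)$.
\item\label{inv:L} If $a\notin W$, then $M_1(a)\succeq_a p(a)\succeq_a N(a)$.
\item\label{inv:X} If $a\in X$, then $p(a)=N(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three statements hold after the initialization. Assuming that they hold
before a move, we show that this move brings a pointer one position closer to its
owner's partner in~$N$. Such a move preserves the statements, and each pointer
can make fewer than $\nu$ such moves.

Suppose that \Up{} is applied to $a$ and $b$. As $a$ is active, we have $a\in C$
or, by~\ref{inv:W}, $a\notin W$. In both cases $p(a)\succeq_a N(a)$,
by~\ref{inv:X} or~\ref{inv:L}. So $b\succeq_a N(a)$, and~\eqref{eq:stable} gives
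$N(b)\succeq_b a\succ_b p(b)$. Hence $p(b)$ moves toward $N(b)$.

Suppose that \Down{} is applied to $a$ and $b=p(a)$. If $a\in W$,
then~\ref{inv:W} forces $b=M_1(a)$ and $a\notin F$. Then $b\notin W$,
and~\ref{inv:L} gives $a=M_1(b)\succeq_b p(b)$, contrary to the condition of the
rule. So $a\notin W$, and $b\succeq_a N(a)$ by~\ref{inv:L}. If $b=N(a)$, then
$p(b)\succ_b a=N(b)$, which by \ref{inv:W}--\ref{inv:X} is possible only for
$b\in L\setminus H$. But then $a=N(b)\in W$ by Lemma~\ref{lem:count}, a
contradiction. Hence $b\succ_a N(a)$, and $p(a)$ moves toward $N(a)$.
\end{proof}

In particular, the propagation for this guess ends because no rule applies. It
remains to examine the final pointers.

\begin{lemma}\label{lem:final}
For the guess for $N$, the final pointers form a stable matching $M$ with
$|M_1\triangle M|\le|M_1\triangle N|$.
\end{lemma}

\begin{proof}
\emph{Matching.} Let $a\in L\setminus H$ and $b:=p(a)$. We claim that $p(b)=a$
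and $b\in W\setminus B$. By~\ref{inv:L}, we have
$M_1(a)\succeq_a b\succeq_a N(a)$, and $N(a)\neq a$ since $a\notin H$. So
$b\neq a$, and $a\succeq_b p(b)$ because \Down{} does not apply. If $a$ is
active, then $p(b)\succeq_b a$ because \Up{} does not apply. Otherwise,
$b=M_1(a)$ lies in $W$ by Lemma~\ref{lem:count}, and $p(b)\succeq_b a$
by~\ref{inv:W}. Thus $p(b)=a$.

If $b=N(a)$, then $b\in W\setminus B$ by Lemma~\ref{lem:count}. If not,
then~\eqref{eq:stable} gives $N(b)\succ_b a=p(b)$, so
$b\in W\setminus X\subseteq W\setminus B$ by~\ref{inv:L} and~\ref{inv:X}. This
proves the claim.

By the claim, $p$ maps $L\setminus H$ injectively into $W\setminus B$. These sets
have the same size by Lemma~\ref{lem:count}, so $p$ pairs them, just as $N$ does.
Every other agent lies in $H\cup B\subseteq X$ or outside $W\cup L$, and there
$p$ agrees with $N$ by~\ref{inv:X} and~\ref{inv:L}. Hence $p$ is a matching $M$
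with $|M|=|N|$.

\emph{Stability.} Suppose that $\{a,b\}$ blocks $M$. Neither agent is active,
since otherwise \Up{} would apply. Thus $a,b\notin C$, and we have
$b\succ_a p(a)\succeq_a M_1(a)$ and $a\succ_b p(b)\succeq_b M_1(b)$. So $\{a,b\}$
blocks $M_1$ and avoids $C$, a contradiction.

\emph{Distance.} By~\ref{inv:L}, every pair of $M_1\cap N$ belongs to $M$.
Therefore,
\[
 |M_1\triangle M|=|M_1|+|M|-2|M_1\cap M|
 \le|M_1|+|N|-2|M_1\cap N|=|M_1\triangle N|.\qedhere
\]
\end{proof}

\subsubsection*{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Algorithm~\ref{alg:main} records only stable matchings. If a stable matching
exists, then Lemma~\ref{lem:final}, applied to a stable matching $N$ closest to
$M_1$, shows that an optimal one is recorded.

The number of guesses is at most
\[
 \nu^t\cdot\sum_{j=0}^{2t}\binom{\nu}{j}\,j!
 \;\le\;\nu^t\cdot\sum_{j=0}^{2t}\nu^j\;\le\;2\nu^{3t}.
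\]
With a table of ranks, we can test in constant time whether a rule applies to a
given pair, and the answer depends only on the two pointers of that pair. We
build the set of applicable moves in $\Oh(\nu^2)$ time and update it in
$\Oh(\nu)$ time after each of the at most $\nu^2$ moves. Checking the final
pointers takes $\Oh(\nu^2)$ time. So each guess takes $\Oh(\nu^3)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isr}]
As $d$ is finite, the two profiles have the same acceptable pairs, so $M_1$ is a
matching in $\Ptwo$. Let $C$ be the set of agents whose lists differ in $\Pone$
and $\Ptwo$. Then $t=|C|\le d$. A pair that blocks $M_1$ in $\Ptwo$ meets $C$,
since otherwise it would block $M_1$ in $\Pone$. We apply
Theorem~\ref{thm:general} to $\Ptwo$, $M_1$, and $C$, and accept if and only if
it returns a matching $M_2$ with $|M_1\triangle M_2|\le k$. The running time is
$\Oh((2n)^{3t+3})\subseteq\Oh(2^{4d}\cdot n^{5d+3})$.
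\end{proof}

Boehmer et al.\ note that their result carries over to other measures of change,
by the reductions in~\cite{BHN22b}. Theorem~\ref{thm:general} covers these
measures directly. Suppose that some agents rewrite their lists arbitrarily, some
leave, and some arrive, while the remaining preferences stay as they were. Delete
from $M_1$ the pairs that are no longer available, which shifts the distance to
every new matching by the same amount. Then take as $C$ the agents with rewritten
lists, the new agents, and the remaining agents whose partners left.

\section{Conclusion}

Up to a few exceptions that can be guessed, repairing a stable roommates matching
is a two-sided problem between winners and losers. Deferred acceptance solves it
without knowing the sides in advance. The proof shows slightly more than we
stated: for every stable matching $N$, the algorithm records a stable matching in
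which each agent's partner lies between its partners in $M_1$ and in $N$. It can
therefore also minimize, for instance, the number of reassigned agents or the
total number of positions by which the agents move in their lists.

By the W[1]-hardness result of Boehmer et al.~\cite{BHN22}, the exponent of the
running time is unlikely to be independent of $t$. We leave open how far the
coefficient $3$ of $t$ can be lowered.

\end{document}
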